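\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage{microtype}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\FBL}{FBL}
\DeclareMathOperator{\id}{id}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Projective Banach lattices are stably free]{Separable projective Banach lattices are stably free}
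\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B42, 46M10, 46B03, 57N20}
\keywords{Banach lattice, projectivity, free Banach lattice, free product, absolute retract, Hilbert cube}
\begin{abstract}
We prove that the free product of any separable $1^+$-projective Banach lattice with the free Banach lattice $\FBL(\N)$ is lattice isomorphic to $\FBL(\N)$, with distortion bounded by an absolute constant. This is a Banach-lattice counterpart of Edwards' theorem that every compact absolute retract is a factor of the Hilbert cube. Consequently, if $E$ is separable and infinite-dimensional and $\FBL[E]$ is $1^+$-projective, then $\FBL[E]$ is lattice isomorphic to $\FBL[\ell_1]$. This covers all $\ell_1$-sums of sequences of nonzero finite-dimensional spaces. The lifting constant in the hypothesis is sharp: for every $\lambda>1$ we construct a separable $\lambda$-projective lattice which is not a free factor of $\FBL(\N)$, and hence is not isomorphic to any $1^+$-projective lattice. We also show that $\FBL(\N)$ is isomorphic to the free product of two copies of a lattice not isomorphic to $\FBL(\N)$, which answers a question of Mart\'{\i}nez-Fern\'andez and Tradacete.
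\end{abstract}
\maketitle

\section{Introduction}
Free and projective Banach lattices were introduced together by de Pagter and Wickstead \cite{dpw}. Besides the free lattices, the $1^+$-projective ones include all finite-dimensional lattices and $\ell_1$ \cite{dpw}, the lattices $C(K)$ for absolute neighbourhood retracts $K$ \cite{amr}, and all free products of these \cite{mt}. Kania and Niwi\'nski \cite{kn} compared projectivity with two related lifting properties. They showed that a separable lattice is $\ell$-open exactly when it is $1^+$-projective, and that a separable semiprojective lattice is a bounded retract of $\FBL(\N)$.

For modules or Banach spaces, a retract of a free object is a direct summand of it. No such formal argument is available for Banach lattices, because lattice homomorphisms cannot be added. The role of the direct sum is played by the coproduct, or \emph{free product}, $A*B$. Mart\'{\i}nez-Fern\'andez and Tradacete \cite{mt} began the study of free factors of free Banach lattices, and deduced from the double suspension theorem that such a factor need not be free. Call $A$ \emph{stably free} if $A*\FBL(\N)$ is lattice isomorphic to $\FBL(\N)$. Our main result is that every separable $1^+$-projective lattice has this property.

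\begin{maintheorem}\label{main:A}
Every separable $1^+$-projective Banach lattice $A$ is stably free. The distortion of the isomorphism $A*\FBL(\N)\to\FBL(\N)$ can be bounded by an absolute constant.
\end{maintheorem}
Thus all separable $1^+$-projective lattices become isomorphic after countably many free generators are adjoined. In particular, a compact metric space $K$ is an absolute neighbourhood retract (ANR) if and only if $C(K)$ is stably free.

The theorem also identifies projective lattices of the form $\FBL[E]$. Avil\'es, Mart\'{\i}nez-Cervantes and Rodr\'{\i}guez Abell\'an proved that projectivity of $\FBL[E]$ forces $E$ to have the Schur property \cite{amr}. The space $E$ need not be isomorphic to $\ell_1$, but the lattice it generates cannot be told apart from $\FBL[\ell_1]=\FBL(\N)$.

\begin{maintheorem}\label{main:B}
Let $E$ be a separable infinite-dimensional Banach space. Suppose that $\FBL[E]$ is $1^+$-projective, or that $E$ is isomorphic to a complemented subspace of the $\ell_1$-sum of a sequence of finite-dimensional spaces. Then $\FBL[E]$ is lattice isomorphic to $\FBL[\ell_1]$.
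\end{maintheorem}
Oikhberg, Taylor, Tradacete and Troitsky \cite{ottt} studied whether non-isomorphic spaces can generate isomorphic free lattices. They found such examples for free AM-spaces, and proved isometric rigidity results for $\FBL[E]$. By Theorem~\ref{main:B}, the isomorphism class of $\FBL[\ell_1]$ is shared by the free lattices over continuum many pairwise non-isomorphic spaces. Among them is $(\bigoplus_n\ell_\infty^n)_{\ell_1}$, which has no finite cotype.

A stably free lattice is $\lambda$-projective for some finite $\lambda$. It is natural to expect the converse, since both properties are isomorphic invariants. However, the hypothesis of Theorem~\ref{main:A} cannot be weakened to any fixed constant.

\begin{maintheorem}\label{main:C}
For every $\lambda>1$ there is a separable $\lambda$-projective Banach lattice which is not a free factor of $\FBL(\N)$. Consequently, it is not lattice isomorphic to any $1^+$-projective Banach lattice.
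\end{maintheorem}
The lattice $\R\oplus_\infty\ell_1$ separates bounded from almost isometric lifting \cite{kn}, but it is a renorming of $\ell_1$. Theorem~\ref{main:C} shows that the difference can survive every renorming.

Finally, it is asked in \cite[Section~1]{mt} whether, in every decomposition of $\FBL[\ell_1]$ as a free product of two lattices, one factor must be isomorphic to $\FBL[\ell_1]$. For decompositions up to lattice isomorphism the answer is negative.

\begin{maintheorem}\label{main:D}
There is a separable $1^+$-projective Banach lattice $A$ such that $A*A$ is lattice isomorphic to $\FBL(\N)$, but $A$ is not.
\end{maintheorem}

For comparison, West \cite{west} proved that the product of a compact contractible polyhedron with the Hilbert cube is the Hilbert cube, and Edwards extended this to all compact metric absolute retracts; see \cite{chapman}. Toru\'nczyk \cite{torunczyk} proved that complete absolute retracts are factors of normed linear spaces. We adapt two ideas from Toru\'nczyk's argument in Section~\ref{sec:absorption}: a change of metric which makes a retraction Lipschitz at the points of its range, and a telescoping substitution in an infinite product.

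These topological results do not control lattice norms. An isomorphism must respect a norm estimate on all finite families of scalar homomorphisms at once, and Theorem~\ref{main:C} shows that this is a real restriction. In Section~\ref{sec:stable} we use a stopped Markov chain to replace the generators of a $1^+$-projective lattice by majorants which are almost invariant under a retraction. Their values then serve as parameters, and the topological construction is carried out with the parameters held fixed. The proofs of Theorems~\ref{main:A}--\ref{main:C} use no theorem of infinite-dimensional topology. Theorem~\ref{main:D} uses the Toru\'nczyk--West theorem \cite{tw}.

\section{Free products and cones}\label{sec:pre}
We work over the reals, and lattice homomorphisms are bounded and linear. We write $A\cong B$ when $A$ and $B$ are lattice isomorphic. The distortion of an isomorphism $U$ is $\|U\|\|U^{-1}\|$. Throughout,
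\[
F=\FBL(\N),\qquad V=\ell_\infty,
\]
and $V_+$ is the positive cone of $V$. Infinite countable index sets are identified with $\N$ when convenient.

A Banach lattice $A$ is \emph{$\lambda$-projective} if every lattice homomorphism $T\colon A\to B/J$ into a quotient by a closed ideal lifts to a lattice homomorphism $A\to B$ of norm at most $\lambda\|T\|$. It is \emph{$1^+$-projective} if this holds for all $\lambda>1$, and \emph{$\infty$-projective} if it holds for some $\lambda$. Free lattices are $1^+$-projective \cite[Proposition~10.2]{dpw}. If $q\colon P\to A$ is a lattice homomorphism, a \emph{section} of $q$ is a lattice homomorphism $s$ with $qs=\id_A$. When $P$ is $1^+$-projective and $s$ is such a section, $A$ is $\lambda$-projective for every $\lambda>\max(1,\|q\|\|s\|)$.

The free product of a family $(A_i)$ is characterised by the property that every uniformly bounded family of lattice homomorphisms $T_i\colon A_i\to B$ has a unique common extension, of norm $\sup_i\|T_i\|$; see \cite[Section~3]{mt}. Isomorphisms of the factors, uniformly bounded together with their inverses, therefore induce an isomorphism of free products. The free product of the lattices $\FBL[E_i]$ is $\FBL[(\bigoplus_iE_i)_{\ell_1}]$, and free products preserve $1^+$-projectivity \cite[Section~5]{mt}. We call $A$ a \emph{free factor} of $P$ if $A*B\cong P$ for some $B$.

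\begin{proposition}\label{pre:factor}
Every free factor of $F$ is stably free and $\infty$-projective.
\end{proposition}
\begin{proof}
Suppose that $A*B\cong F$. The lattice $F$ is the free product of countably many copies of itself. Hence it is isomorphic to the free product of countably many copies of $A$ and of $B$, and one further copy of $A$ changes nothing. Moreover, $A$ is a retract of $A*B$, through the homomorphism which is the identity on $A$ and zero on $B$.
\end{proof}

Let $I$ be countable. We realise $\FBL(I)$ as the closed lattice of functions on $\ell_\infty(I)$ generated by the coordinates $\delta_i$, under the norm
\[
\|f\|=\sup\Bigl\{\sum_{n=1}^m|f(v_n)|:m\in\N,\ \Bigl\|\sum_{n=1}^m|v_n|\Bigr\|_\infty\leqslant1\Bigr\};
\]
see \cite{dpw,art}. Its members are positively homogeneous, and are continuous on bounded sets for the topology of coordinatewise convergence.

For $\mu\in\ell_1$ and $v\in\ell_\infty$, put $\mu v=\sum_i\mu_iv_i$. A \emph{matrix} $c$ always has nonnegative entries and bounded row sums. Its $k$th row is $c_k$, and $\|c\|=\sup_k\|c_k\|_1$. It acts on $\ell_\infty$ by $v\mapsto cv$ and on $\ell_1$ by $\mu\mapsto\mu c$. To \emph{truncate} a number to a compact interval is to replace it by the nearest point of that interval.

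A \emph{cone} is a nonempty set $X\subseteq\ell_\infty(I)$ closed under multiplication by nonnegative scalars; it need not be convex. Let $L(X)$ be the lattice of restrictions to $X$ of members of $\FBL(I)$, with the quotient norm. The following formula is closely related to the Nakano property established in \cite{art}.

\begin{lemma}\label{pre:norm}
For $f\in L(X)$,
\[
\|f\|=\inf\{\|\mu\|_1:\mu\in\ell_1(I)_+,\ |f(x)|\leqslant\mu|x|\text{ for all }x\in X\}.
\]
\end{lemma}
\begin{proof}
Denote the infimum by $p(f)$, and first let $X=\ell_\infty(I)$. Clearly $\|f\|\leqslant p(f)$. On lattice-linear expressions in the coordinates, $p$ is a lattice norm with $p(\delta_i)\leqslant1$. The universal property, applied to the completion in this norm, gives $p(f)\leqslant\|f\|$ for such expressions. An arbitrary $f$ is the sum of a series of expressions $f_n$ with $\sum_n\|f_n\|\leqslant\|f\|+\eps$, so the inequality holds in general.

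For arbitrary $X$, it remains to observe that if $f\in\FBL(I)$ and $|f|\leqslant g=\sum_i\mu_i|\delta_i|$ on $X$, then $(f\wedge g)\vee(-g)$ agrees with $f$ on $X$ and has norm at most $\|\mu\|_1$.
\end{proof}

We shall repeatedly use functional calculus in $L(X)$. Let $f_1,\ldots,f_m\in L(X)$, and let $\varphi$ be continuous and positively homogeneous on a closed cone in $\R^m$ containing the range of $(f_1,\ldots,f_m)$. Then $\varphi(f_1,\ldots,f_m)\in L(X)$, because $\varphi$ can be approximated by lattice-linear expressions uniformly on the unit sphere of that cone.

\begin{definition}
A map $h=(h_j)\colon X\to X'$ between cones is \emph{admissible} if $h_j\in L(X)$ for all $j$ and $\|h\|=\sup_j\|h_j\|<\infty$. An \emph{equivalence} is an admissible bijection with admissible inverse, and its \emph{constant} is $\max(\|h\|,\|h^{-1}\|)$. We write $X\simeq X'$ if an equivalence exists.
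\end{definition}

By Lemma~\ref{pre:norm}, a map with coordinates in $L(X)$ is admissible exactly when $|h(x)|\leqslant c|x|$ on $X$ for some matrix $c$. Admissible maps are coordinatewise continuous on bounded sets, and satisfy
\begin{equation}\label{eq:summing}
\Bigl\|\sum_{n=1}^m|h(x_n)|\Bigr\|_\infty\leqslant\|h\|\,\Bigl\|\sum_{n=1}^m|x_n|\Bigr\|_\infty.
\end{equation}
The universal property shows that $f\mapsto f\circ h$ is a lattice homomorphism $L(X')\to L(X)$ of norm at most $\|h\|$. Thus admissible maps can be composed, and an equivalence induces a lattice isomorphism. The \emph{product} of a sequence of cones consists of the bounded sequences of their elements. A product of equivalences with bounded constants is an equivalence.

\begin{lemma}\label{pre:retract}
Let $s$ be a section of $q\colon F\to A$. Then $r=(sq\delta_k)_{k\in\N}$ is an admissible retraction of $V$ onto a cone $Z$, and $A\cong L(Z)$ with distortion at most $\|q\|\|s\|$. Moreover, if $Z$ and $Z'$ are the ranges of any admissible retractions $r$ and $r'$ of $V$, then:
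\begin{enumerate}
\item $L(Z)$ is $\lambda$-projective for every $\lambda>\max(1,\|r\|)$;
\item $L(Z)*L(Z')\cong L(Z\times Z')$, with distortion at most $\max(1,\|r\|,\|r'\|)$;
\item $L(Z)\cong L(Z')$ if and only if $Z\simeq Z'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $sqf=f\circ r$ for all $f\in F$, since this holds on the generators. Hence $r\circ r=r$, and $\ker q$ consists of the functions vanishing on $Z$. So $q$ induces an isomorphism $L(Z)\to A$, with inverse $a\mapsto(sa)|_Z$.

For (1), note that $f\mapsto f\circ r$ is a section of the restriction map $F\to L(Z)$. For (2), apply the first assertion to the free product of the two restriction maps and to the free product of their sections. The associated retraction is $r\times r'$.

For (3), let $U\colon L(Z')\to L(Z)$ be a lattice homomorphism, and put $h=(U(\delta_k|_{Z'}))_k$. Then $h$ is admissible and $U(f|_{Z'})=f\circ h$ for $f\in F$. Since $\delta_k\circ r'$ and $\delta_k$ agree on $Z'$, we have $r'\circ h=h$, so $h$ maps $Z$ into $Z'$. If $U$ is an isomorphism, the same construction for $U^{-1}$ yields $h^{-1}$.
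\end{proof}

\begin{lemma}\label{pre:shear}
Let $Y$ be a cone, let $\alpha\colon Y\to\ell_\infty(J)_+$ be admissible, and let $b$ be a $J\times J$ matrix with $\|b\|\leqslant1/2$. Then
\[
\{(y,\sigma)\in Y\times\ell_\infty(J):\sigma\geqslant\alpha(y)\vee b\sigma\}\simeq Y\times\ell_\infty(J)_+,
\]
with constant at most $2+2\|\alpha\|$.
\end{lemma}
\begin{proof}
Send $(y,\sigma)$ to $(y,u)$, where $u=\sigma-(\alpha(y)\vee b\sigma)$. Given $(y,u)$, the map $\sigma\mapsto u+(\alpha(y)\vee b\sigma)$ is $\frac12$-Lipschitz on $\ell_\infty(J)$, so it has a unique fixed point. The same formula defines a $\frac12$-Lipschitz map on the space of bounded $J$-indexed families in $L(Y\times\ell_\infty(J)_+)$. Therefore the fixed point is an admissible function of $(y,u)$, of norm at most $2+2\|\alpha\|$.
\end{proof}

\section{Absorbing the fibres of a retraction}\label{sec:absorption}
This section shows that a family of retracts can be absorbed by a free factor, provided the retractions keep a bounding parameter fixed. The first lemma is the simplest instance of Toru\'nczyk's substitution, and is a model for the general argument.

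\begin{lemma}\label{abs:halfline}
We have $\R_+\times V\simeq V$ and $V_+\simeq V$.
\end{lemma}
\begin{proof}
Given $(x,\tau)\in\R_+\times V$, put
\[
v_0=0,\qquad v_n=x+2^{-n}\tau_n,\qquad \eta_n=2^n(v_n-v_{n-1}^+)\qquad(n\geqslant1).
\]
Then $|\eta_1|\leqslant2x+|\tau_1|$ and $|\eta_n|\leqslant|\tau_n|+2|\tau_{n-1}|$ for $n\geqslant2$, so $(x,\tau)\mapsto\eta$ is admissible.

Conversely, given $\eta\in V$, define $v_0=0$ and $v_n=v_{n-1}^++2^{-n}\eta_n$. Since $|v_n^+-v_{n-1}^+|\leqslant2^{-n}|\eta_n|$, the functions $v_n^+$ converge in $F$ to some $x\geqslant0$. The functions $\tau_n=2^n(v_n-x)$ satisfy $|\tau_n|\leqslant2\sum_{l\geqslant n}2^{n-l}|\eta_l|$. Thus $\eta\mapsto(x,\tau)$ is admissible, and the two maps are mutually inverse.

Taking a countable power gives $V_+\times V\simeq V$. On the other hand, $(t,u)\mapsto(t^++u,t^-+u)$ is an equivalence $\R\times\R_+\to\R_+^2$, whose countable power gives $V\times V_+\simeq V_+$.
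\end{proof}

For $N\in\N$, consider the cone $T_N=\{(\|\xi\|_\infty,\xi):\xi\in\R^N\}$. Its points are determined by $\xi$. The extra coordinate ensures that the function $\|\xi\|_\infty$ has norm one in $L(T_N)$.

\begin{lemma}\label{abs:blocks}
For every sequence $(N_n)$ in $\N$, the cone $T=\prod_nT_{N_n}$ satisfies $T\times V_+\simeq V$, with an absolute constant.
\end{lemma}
\begin{proof}
Let $b$ be the $N\times N$ matrix with all entries $1/(2N)$. By Lemma~\ref{pre:shear}, the cones $T_N\times\R_+^N$ and $\R^N\times\R_+^N$ are equivalent, with absolute constants, to
\[
\{(\xi,\sigma):\sigma\geqslant b\sigma,\ \|\xi\|_\infty\leqslant\min\nolimits_j\sigma_j\}
\quad\text{and}\quad
\{(\xi,\sigma):\sigma\geqslant b\sigma,\ |\xi|\leqslant\sigma\},
\]
respectively. On these sets either $\sigma=0$ or all $\sigma_j$ are positive. Multiplication of $\xi_i$ by $\sigma_i/\min_j\sigma_j$ is a positively homogeneous homeomorphism of the first onto the second. It preserves $\sigma$, and on both sides every coordinate is dominated by a coordinate of $\sigma$. Hence it is an equivalence with constant one. Taking products, $T\times V_+\simeq V\times V_+\simeq V$.
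\end{proof}

\begin{proposition}\label{abs:fibre}
Let $S\subseteq V_+$ and $X\subseteq V\times S$ be cones, and let $\Lambda$ be a matrix such that $|x|\leqslant\Lambda\sigma$ for all $(x,\sigma)\in X$. Suppose that $R\colon V\times S\to V$ is admissible and that
\[
(R(v,\sigma),\sigma)\in X\quad\text{for }(v,\sigma)\in V\times S,\qquad
R(x,\sigma)=x\quad\text{for }(x,\sigma)\in X.
\]
Then there is a cone $T=\prod_nT_{N_n}$ such that $X\times T\simeq S\times T$, with constant depending only on $\|\Lambda\|$.
\end{proposition}
\begin{proof}
\emph{Step 1: a modulus of continuity.} For $i,j\in\N$, approximate $R_j$ in norm by a lattice-linear expression $f_{ji}$ in finitely many coordinates. By Lemma~\ref{pre:norm}, we can arrange that
\[
|R_j(v,\sigma)-f_{ji}(v,\sigma)|\leqslant\mu_{ji}\sigma\qquad\text{whenever }|v|\leqslant\Lambda\sigma,
\]
where $\mu_{ji}\in(\ell_1)_+$ and $\|\mu_{ji}\|_1\leqslant4^{-i-j}$. Put
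\[
\rho=\rho(\sigma)=\sum_j2^{-j}\Lambda_j\sigma+\sum_{i,j}2^{i+j}\mu_{ji}\sigma,\qquad
\|v\|_*=\sup_j4^{-j}|v_j|.
\]
The function $\rho$ has norm at most $\|\Lambda\|+1$ in $L(S)$, and $|x_j|\leqslant2^j\rho$ on $X$.

We may assume that $R$ first truncates each $v_j$ to $[-\Lambda_j\sigma,\Lambda_j\sigma]$. This does not increase $|v_j-x_j|$ when $(x,\sigma)\in X$. As $f_{ji}$ is Lipschitz, there are constants $L_{ji}$ such that
\[
4^{-j}|R_j(v,\sigma)-x_j|\leqslant\min\bigl(2^{1-j}\rho,\ 2^{1-i}\rho+L_{ji}\|v-x\|_*\bigr)
\]
for all $v\in V$ and $(x,\sigma)\in X$. Consequently, $\|R(v,\sigma)-x\|_*\leqslant\rho$, and for every $\eps>0$ there is $L_\eps\geqslant0$ with
\[
\|R(v,\sigma)-x\|_*\leqslant\eps\rho+L_\eps\|v-x\|_*.
\]
The function $m(u)=\min(1,\inf_{\eps>0}(\eps+L_\eps u))$ is continuous, concave and nondecreasing on $[0,\infty)$, and $m(0)=0$. Let $m^{\circ i}$ be its $i$th iterate, with $m^{\circ0}=\id$, and set
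\[
\omega=\sum_{i\geqslant0}2^{-i}m^{\circ i}.
\]
Then $\omega$ is a concave increasing homeomorphism of $[0,\infty)$, with $u\leqslant\omega(u)\leqslant u+1$ and $\omega(m(u))\leqslant2\omega(u)$. Define
\[
|v|_\sigma=\rho\,\omega(\|v\|_*/\rho),
\]
interpreted as $\|v\|_*$ if $\rho=0$. This gauge is subadditive in $v$ and dominates $\|v\|_*$, and
\begin{equation}\label{eq:lipschitz}
|R(v,\sigma)-x|_\sigma\leqslant2|v-x|_\sigma\qquad(v\in V,\ (x,\sigma)\in X).
\end{equation}
When $\rho=0$, this holds because $R(v,\sigma)=x=0$.

\emph{Step 2: coordinates on $T$.} Choose $0=N_0<N_1<\cdots$ with $\omega(2^{-N_n})\leqslant2^{1-n}$. Let $P_n$ be the projection of $V$ onto its first $N_n$ coordinates. It does not increase the gauge, and
\begin{equation}\label{eq:tail}
|x-P_nx|_\sigma\leqslant2^{1-n}\rho\qquad((x,\sigma)\in X,\ n\geqslant0).
\end{equation}
For $n\geqslant1$, encode a vector $t\in P_nV$ by
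\[
\xi=2^n\frac{|t|_\sigma}{\|t\|_*}\,(4^{-j}t_j)_{j\leqslant N_n},
\]
with $\xi=0$ for $t=0$. The map $(t,\rho)\mapsto(\xi,\rho)$ is a positively homogeneous homeomorphism of $\R^{N_n}\times\R_+$, and $\|\xi\|_\infty=2^n|t|_\sigma$. Thus, given $\sigma$, a point of $T=\prod_{n\geqslant1}T_{N_n}$ is a sequence of vectors $t_n\in P_nV$ with $\sup_n2^n|t_n|_\sigma<\infty$. By functional calculus, a map into $T$ from a cone $Y$ on which $\sigma$ is defined is admissible if the coordinates of each $t_n$ belong to $L(Y)$ and the functions $2^n|t_n|_\sigma$ are bounded in $L(Y)$.

\emph{Step 3: the substitution.} Given $(x,\sigma,(t_n))\in X\times T$, put $t_0=0$ and
\[
v_n=P_nx+t_n\quad(n\geqslant0),\qquad y_n=v_n-P_nR(v_{n-1},\sigma)\quad(n\geqslant1).
\]
Since $y_n=t_n+P_n(x-R(v_{n-1},\sigma))$, inequalities \eqref{eq:lipschitz} and \eqref{eq:tail} give
\[
2^n|y_n|_\sigma\leqslant2^n|t_n|_\sigma+4\cdot2^{n-1}|t_{n-1}|_\sigma+8\rho.
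\]
Hence $(x,\sigma,(t_n))\mapsto(\sigma,(y_n))$ is an admissible map $X\times T\to S\times T$.

Conversely, given $(\sigma,(y_n))\in S\times T$, define recursively
\[
v_0=0,\qquad x_n=R(v_n,\sigma),\qquad v_{n+1}=y_{n+1}+P_{n+1}x_n.
\]
Each $(x_n,\sigma)$ belongs to $X$, so
\begin{equation}\label{eq:cauchy}
|x_n-x_{n-1}|_\sigma\leqslant2|v_n-x_{n-1}|_\sigma\leqslant2|y_n|_\sigma+2^{2-n}\rho.
\end{equation}
The right-hand side has norm $O(2^{-n})$ in $L(S\times T)$. Therefore every coordinate of $x_n$ converges in that lattice. The limit $x$ satisfies $|x|\leqslant\Lambda\sigma$, so it is an admissible map of norm at most $\|\Lambda\|$. Also $|x-x_n|_\sigma\to0$. By \eqref{eq:lipschitz}, $|R(x,\sigma)-x_n|_\sigma\to0$, whence $R(x,\sigma)=x$ and $(x,\sigma)\in X$. Put
\[
t_n=v_n-P_nx=y_n+P_n(x_{n-1}-x).
\]
Summing \eqref{eq:cauchy}, we obtain
\[
2^n|t_n|_\sigma\leqslant3\sum_{l\geqslant n}2^{n-l}\cdot2^l|y_l|_\sigma+8\rho.
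\]
Thus $(\sigma,(y_n))\mapsto(x,\sigma,(t_n))$ is admissible as well.

If we start from $(\sigma,(y_n))$ and apply both maps, the same vectors $v_n$ occur, and we recover $(y_n)$. If we start from $(x,\sigma,(t_n))$, the second construction reproduces the vectors $v_n=P_nx+t_n$. By \eqref{eq:lipschitz} and \eqref{eq:tail}, $R(v_n,\sigma)\to x$, so we recover $x$ and then $(t_n)$. The maps are therefore mutually inverse, and the displayed bounds depend only on $\|\Lambda\|$.
\end{proof}

\section{Almost invariant majorants and stable freeness}\label{sec:stable}
A bounded retraction onto a cone may enlarge coordinates, so it need not keep any bounding parameter fixed. We now use $1^+$-projectivity to remove this difficulty. First we combine the sections of norm close to one into a single section which is asymptotically contractive on the generators.

\begin{proposition}\label{st:section}
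Let $A$ be a separable $1^+$-projective Banach lattice. There are a lattice homomorphism $q\colon F\to A$ and a section $s$ such that
\[
\|q\|\leqslant2,\qquad\|s\|\leqslant1,\qquad\limsup_{k\to\infty}\|sq\delta_k\|\leqslant1.
\]
\end{proposition}
\begin{proof}
Let $(a_k)$ be dense in the unit ball of $A$, and define $q_0\colon F\to A$ by $q_0\delta_k=a_k$. Then $q_0$ identifies $A$ isometrically with a quotient of $F$, so it has sections of norm arbitrarily close to one.

For $\theta\in[\frac12,1]^\N$, let $D_\theta$ be the automorphism of $F$ with $D_\theta\delta_k=\theta_k\delta_k$. Then $\|D_\theta\|\leqslant1$ and $\|D_\theta^{-1}\|\leqslant2$. For each $f\in F$, the map $\theta\mapsto D_\theta f$ is continuous in the product topology, as one sees by approximating $f$ by expressions in finitely many generators.

Put $\lambda_n=1-2^{-n}$. We construct sections $t_n$ of $q_0$ and sequences $\theta^n\in[\frac12,\lambda_n]^\N$ such that $\theta^n_k=\lambda_n$ for all large $k$, and
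\[
\theta^n\leqslant\theta^{n+1},\qquad\|D_{\theta^n}t_n\|<\lambda_{n+1},\qquad
\|t_{n+1}a_k-t_na_k\|\leqslant2^{-n}\quad(k\leqslant n).
\]
In particular, $\|t_n\|\leqslant2$. Start with $\theta^1=\frac12\one$ and any section $t_1$ of norm less than $3/2$.

Given $t_n$ and $\theta^n$, choose a section $t$ with $\|t\|<\lambda_{n+2}/\lambda_{n+1}$. Define $\phi_N\colon F\to F$ by
\[
\phi_N\delta_k=t_na_k\quad(k\leqslant N),\qquad\phi_N\delta_k=\delta_k\quad(k>N).
\]
Then $q_0\phi_N=q_0$ and $\|\phi_N\|\leqslant2$, and $\phi_N\to t_nq_0$ pointwise as $N\to\infty$. Hence the maps $\phi_Nt$ are sections converging pointwise to $t_n$. Put $t_{n+1}=\phi_Nt$, with $N$ so large that the third condition holds.

Let $\theta^{n+1}$ agree with $\theta^n$ in the first $M$ coordinates and equal $\lambda_{n+1}$ afterwards. For large $M$ we have $\|D_{\theta^{n+1}}t_na_k\|<\lambda_{n+1}$ for every $k\leqslant N$. Also $\|D_{\theta^{n+1}}\delta_k\|\leqslant\lambda_{n+1}$ for all $k$. Thus $\|D_{\theta^{n+1}}\phi_N\|\leqslant\lambda_{n+1}$, which gives $\|D_{\theta^{n+1}}t_{n+1}\|<\lambda_{n+2}$ and completes the induction.

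The sections $t_n$ converge pointwise to a section $t_\infty$. The sequences $\theta^n$ increase to some $\theta\in[\frac12,1]^\N$, and $\theta_k\to1$. Put $s=D_\theta t_\infty$ and $q=q_0D_\theta^{-1}$. Then $s$ is the pointwise limit of the contractions $D_{\theta^n}t_n$, and $\|sq\delta_k\|\leqslant1/\theta_k$.
\end{proof}

The retraction associated with $q$ and $s$ is dominated by a matrix whose row sums are asymptotically at most one. We treat this matrix as the transition matrix of a Markov chain. The majorants in the next lemma are normalised occupation measures of the chain, stopped at a geometric time or on descent to a lower block of indices.

\begin{lemma}\label{st:markov}
Let $c$ be a matrix with $\|c\|\leqslant3$ and $\limsup_k\|c_k\|_1\leqslant1$. There are matrices $\gamma,d,\Lambda$, with $\|\gamma\|\leqslant1$ and $\|d\|,\|\Lambda\|\leqslant3$, and positive numbers $\eps_k\to0$, such that:
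\begin{enumerate}
\item each column of $\gamma$ has only finitely many nonzero entries;
\item $\gamma_kc\leqslant\gamma_k+\eps_kd_k$ for every $k$;
\item if $x\in V_+$ and $x\leqslant cx$, then $x\leqslant\Lambda\gamma x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $0=N_0<N_1<\cdots$ so that $\|c_k\|_1\leqslant1+4^{-n}/2$ whenever $n\geqslant1$ and $k>N_n$. Say that $k$ has level $n$ if $N_n<k\leqslant N_{n+1}$. Let $e_k$ denote the unit vectors of $\ell_1$. At level zero, put $\gamma_k=\Lambda_k=e_k$, $d_k=c_k$ and $\eps_k=1$.

Now let $k$ have level $n\geqslant1$, and put $\alpha=4^{-n}$. Let $c'$ be obtained from $c$ by replacing its first $N_n$ columns by zero. Since $(1-\alpha)(1+\alpha/2)\leqslant1-\alpha/2$, the series
\[
w=\sum_{i\geqslant0}(1-\alpha)^ie_k(c')^i
\]
converges in $\ell_1$, and $w$ is supported beyond $N_n$. Put $\pi=\alpha w$ and $\xi=(1-\alpha)w(c-c')$. Then $\xi$ is nonnegative and supported on levels below $n$, and
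\begin{equation}\label{eq:balance}
e_k+(1-\alpha)wc=w+\xi.
\end{equation}
We draw three conclusions. Taking norms in \eqref{eq:balance} gives
\[
\|\xi\|_1+\tfrac12\|\pi\|_1\leqslant1.
\]
Multiplying \eqref{eq:balance} by $\alpha$ gives
\[
\pi c\leqslant\pi+\alpha(\pi c+\xi).
\]
Applying \eqref{eq:balance} to $x\in V_+$ with $x\leqslant cx$ gives
\[
x_k\leqslant\pi x+\xi x.
\]
With $m=\max(\|\pi\|_1,2^{-n})$, define
\[
\gamma_k=\pi/m,\qquad d_k=\pi c+\xi,\qquad\eps_k=2^{-n},\qquad
\Lambda_k=me_k+\sum_j\xi_j\Lambda_j.
\]
The last definition is a recursion on the level. We have $\|\gamma_k\|_1\leqslant1$ and $\|d_k\|_1\leqslant\frac98\|\pi\|_1+\|\xi\|_1\leqslant3$. Assertion (1) holds because the levels are finite and $\gamma_k$ is supported beyond $N_n$. Assertion (2) follows from $\alpha/m\leqslant2^{-n}$. Assertion (3) follows by induction on the level from $x_k\leqslant m\gamma_kx+\xi x$. Finally, $m\leqslant2(1-\|\xi\|_1)+2^{-n}$, so the same induction gives
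\[
\|\Lambda_k\|_1\leqslant2+\sum_{l=1}^n2^{-l}\leqslant3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:A}]
Take $q$ and $s$ from Proposition~\ref{st:section}, and let $r\colon V\to Z$ be the retraction given by Lemma~\ref{pre:retract}. Then $A*F\cong L(Z\times V)$ with absolutely bounded distortion. It suffices to prove that $Z\times V\simeq V$ with an absolute constant.

By Lemma~\ref{pre:norm}, there is a matrix $c$ satisfying the hypotheses of Lemma~\ref{st:markov} and such that $|r(v)|\leqslant c|v|$ for $v\in V$. Fix $\gamma,d,\Lambda$ and $(\eps_k)$ as in that lemma. Choose a strictly positive $\nu\in\ell_1$ of norm one such that every row of $c\Lambda$ is dominated by a multiple of $\nu$. Let $b$ be the matrix with rows
\[
b_k=\tfrac1{36}(d\Lambda)_k+\tfrac14\nu.
\]
Then $\|b\|\leqslant1/2$. Put
\[
S=\{\sigma\in V_+:\sigma\geqslant b\sigma\},\qquad
X=\{(z,\sigma)\in Z\times S:\gamma|z|\leqslant\sigma\}.
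\]
Lemma~\ref{pre:shear} gives
\begin{equation}\label{eq:shears}
S\simeq V_+,\qquad X\simeq Z\times V_+,
\end{equation}
with absolute constants. For $z\in Z$ we have $|z|=|r(z)|\leqslant c|z|$. Hence, by Lemma~\ref{st:markov}(3),
\[
|z|\leqslant\Lambda\sigma\qquad((z,\sigma)\in X).
\]

We construct the map $R$ required in Proposition~\ref{abs:fibre}. Given $(v,\sigma)\in V\times S$, define $w_j$ recursively by truncating $v_j$ to $[-l_j,l_j]$, where
\[
l_j=\min\Bigl(\Lambda_j\sigma,\ \min_{k:\,\gamma_{kj}>0}\frac{\sigma_k-\sum_{i<j}\gamma_{ki}|w_i|}{\gamma_{kj}}\Bigr).
\]
By induction, $l_j\geqslant0$ and $\sum_{i\leqslant j}\gamma_{ki}|w_i|\leqslant\sigma_k$ for all $k$. The inner minimum involves finitely many terms by Lemma~\ref{st:markov}(1), and $|w|\leqslant|v|$. Thus $w$ is an admissible function of $(v,\sigma)$. It satisfies
\[
|w|\leqslant\Lambda\sigma,\qquad\gamma|w|\leqslant\sigma,
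\]
and $w=v$ if $(v,\sigma)\in X$. Put $z=r(w)$. By Lemma~\ref{st:markov}(2) and the definition of $S$,
\begin{equation}\label{eq:almost}
\gamma_k|z|\leqslant\gamma_kc|w|\leqslant\sigma_k+\eps_kd_k\Lambda\sigma\leqslant(1+36\eps_k)\sigma_k.
\end{equation}

If $\sigma=0$, set $R(v,\sigma)=0$. Otherwise $\sigma_k\geqslant\frac14\nu\sigma>0$ for every $k$, and we set
\[
g_n=\max\Bigl(1,\max_{k\leqslant n}\frac{\gamma_k|z|}{\sigma_k}\Bigr),\qquad
g=\lim_ng_n,\qquad R(v,\sigma)=z/g.
\]
Then $(R(v,\sigma),\sigma)\in X$, and $R(v,\sigma)=v$ if $(v,\sigma)\in X$.

It remains to check admissibility. By the choice of $\nu$, for each $j$ there is $C_j$ such that
\[
|z_j|\leqslant(c\Lambda)_j\sigma\leqslant C_j\inf_k\sigma_k.
\]
Therefore $z_j/g_n$, extended by zero at $\sigma=0$, is a continuous positively homogeneous function of $z_j$, $\sigma_k$ and $\gamma_k|z|$ for $k\leqslant n$, on the closed cone where these inequalities hold. So it belongs to $L(V\times S)$. By \eqref{eq:almost},
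\[
|z_j/g_n-z_j/g|\leqslant36\,|z_j|\sup_{k>n}\eps_k,
\]
and hence $R_j\in L(V\times S)$. As $|R(v,\sigma)|\leqslant c|v|$, the map $R$ is admissible.

Let $T$ be the cone supplied by Proposition~\ref{abs:fibre}. Using Lemma~\ref{abs:blocks} and \eqref{eq:shears}, we conclude that
\[
Z\times V\simeq Z\times V_+\times T\simeq X\times T\simeq S\times T\simeq V_+\times T\simeq V.
\]
Since $\|\Lambda\|\leqslant3$, every equivalence in this chain has an absolute constant.
\end{proof}

\begin{corollary}\label{st:CK}
A compact metric space $K$ is an ANR if and only if $C(K)$ is stably free.
\end{corollary}
\begin{proof}
If $K$ is an ANR, then $C(K)$ is $1^+$-projective \cite[Theorem~1.4]{amr}, and Theorem~\ref{main:A} applies. Conversely, a stably free lattice is $\infty$-projective by Proposition~\ref{pre:factor}. A bounded section of the restriction map from the continuous functions on the Hilbert cube onto $C(K)$ forces $K$ to be an ANR; see the proof of \cite[Theorem~6.3]{kn} and the paragraph after it.
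\end{proof}

\begin{corollary}\label{st:uncountable}
Let $\Gamma$ be infinite, and let $A$ be the free product of separable $1^+$-projective Banach lattices $A_i$, $i\in\Gamma$. Then $A*\FBL(\Gamma)\cong\FBL(\Gamma)$.
\end{corollary}
\begin{proof}
The lattice $\FBL(\Gamma)$ is the free product of $\Gamma$ copies of $F$, and the isomorphisms $A_i*F\cong F$ have uniformly bounded distortion.
\end{proof}

\section{Free lattices over Banach spaces}\label{sec:banach}
To pass from stable freeness of $\FBL[E]$ to freeness, we find infinitely many free generators inside $E$ itself. The gliding-hump argument below is similar to that of \cite[Lemma~2.1]{amr}. We regard $\FBL[E]$ as a lattice of functions on $E^*$, generated by the evaluations $\delta_x$ for $x\in E$ \cite{art}.

\begin{lemma}\label{ban:l1}
If $E$ is separable and infinite-dimensional and $\FBL[E]$ is $\infty$-projective, then $E$ contains a complemented copy of $\ell_1$.
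\end{lemma}
\begin{proof}
Let $(u_k)$ be dense in $B_E$, and put $\iota x^*=(x^*(u_k))_k$ for $x^*\in E^*$. The homomorphism $F\to\FBL[E]$, $f\mapsto f\circ\iota$, is induced by a surjection $\ell_1\to E$, so it is surjective \cite[Section~3]{ottt}. Let $s$ be a section. For $v\in V$, define $Rv\in E^*$ by $(Rv)(x)=(s\delta_x)(v)$. Then $R\iota x^*=x^*$, and $R$ is continuous from bounded sets, with the coordinatewise topology, into the weak$^*$ topology.

Put $m_1=0$. Given $m_n$, choose a norm-one functional $x_n^*$ vanishing on $u_1,\ldots,u_{m_n}$. For sufficiently large $m_{n+1}>m_n$, the vector $v_n$ formed by the first $m_{n+1}$ coordinates of $\iota x_n^*$ satisfies $\|Rv_n\|>1/2$. The vectors $v_n$ are disjoint and have norm at most one. Hence
\[
\sum_n|(Rv_n)(x)|\leqslant\|s\delta_x\|\leqslant\|s\|\|x\|\qquad(x\in E).
\]
Thus $\sum_nRv_n$ is weakly unconditionally Cauchy in $E^*$ and does not converge. By the theorems of Bessaga and Pe{\l}czy\'nski, $E^*$ contains $c_0$, and so $E$ contains a complemented copy of $\ell_1$; see \cite[Section~2.e]{lt}.
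\end{proof}

The next fact is presumably known, and we include its short proof.

\begin{lemma}\label{ban:finite}
If $E$ is finite-dimensional, then $\FBL[E]$ is $1^+$-projective.
\end{lemma}
\begin{proof}
Fix $\eps>0$. Choose $x_1,\ldots,x_m\in B_E$ whose absolutely convex hull contains $(1+\eps)^{-1}B_E$. Let $\iota x^*=(x^*(x_i))_{i\leqslant m}$, and let $P\colon\R^m\to E^*$ be a linear left inverse of $\iota$. For $v\ne0$, let $\theta(v)$ be the largest number in $[0,1]$ such that
\[
\theta(v)|(Pv)(x_i)|\leqslant|v_i|+\frac\eps m\sum_j|v_j|\qquad(i\leqslant m).
\]
The function $\theta$ is continuous and equals one on the range of $\iota$. The formula $(Sx)(v)=\theta(v)(Pv)(x)$ defines an operator $S\colon E\to\FBL[\ell_1^m]$ with $\|Sx_i\|\leqslant1+\eps$, so $\|S\|\leqslant(1+\eps)^2$. Its extension to $\FBL[E]$ is a section of the contraction $f\mapsto f\circ\iota$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:B}]
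In both cases $\FBL[E]$ is a free factor of a separable $1^+$-projective lattice. Indeed, if $E\oplus_1E'$ is isomorphic to $(\bigoplus_nE_n)_{\ell_1}$ with each $E_n$ finite-dimensional, then $\FBL[E]*\FBL[E']$ is isomorphic to the free product of the lattices $\FBL[E_n]$, and Lemma~\ref{ban:finite} applies.

By Theorem~\ref{main:A} and Proposition~\ref{pre:factor}, $\FBL[E]$ is stably free and $\infty$-projective. Lemma~\ref{ban:l1} shows that $E$ is isomorphic to $E\oplus_1\ell_1$. Therefore
\[
\FBL[E]\cong\FBL[E]*\FBL[\ell_1]\cong\FBL[\ell_1].\qedhere
\]
\end{proof}

\begin{corollary}
For $2\leqslant p\leqslant\infty$, the spaces $E_p=(\bigoplus_n\ell_p^n)_{\ell_1}$ are pairwise non-isomorphic, and $\FBL[E_p]\cong\FBL[\ell_1]$.
\end{corollary}
\begin{proof}
The optimal cotype of $E_p$ is $p$. Apply Theorem~\ref{main:B}.
\end{proof}

\section{An obstruction to stable freeness}\label{sec:obstruction}
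An equivalence $V\simeq Z\times V$ provides a map from $V$ onto $Z$ through which small perturbations can be lifted. We construct a retract $Z$ on which arbitrarily small perturbations multiply suitable coordinates by a fixed factor. Averaging makes the lifted perturbations negligible in norm, and iteration contradicts \eqref{eq:summing}.

Fix $\lambda>1$, and choose $\beta>1$ and $\eps>0$ with $\beta(1+\eps)<\lambda$. Let $\mathbb T$ be the tree of finite sequences of natural numbers. Its root is $\varnothing$, and the immediate successors of $k\in\mathbb T$ are written $kn$, $n\in\N$. For $0\leqslant b\leqslant a$, put
\[
\varphi_n(a,b)=a\,|\sin(nb/a)|,\qquad\varphi_n(0,0)=0.
\]
Let $Z$ be the cone of all bounded families $(a_k,b_k)_{k\in\mathbb T}$ such that
\[
0\leqslant b_k\leqslant a_k,\qquad a_{kn}=\beta\varphi_n(a_k,b_k)\qquad(k\in\mathbb T,\ n\in\N).
\]
We also write $a_k$ and $b_k$ for the coordinate functions on $Z$.

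\begin{lemma}\label{obs:retraction}
The cone $Z$ is the range of an admissible retraction of norm less than $\lambda$.
\end{lemma}
\begin{proof}
Given a bounded family $(x_k,y_k)_{k\in\mathbb T}$, define $r((x_k,y_k)_k)=(a_k,b_k)_k$ recursively by $a_\varnothing=x_\varnothing^+$ and
\[
b_k=\Bigl(y_k\wedge a_k\wedge\frac{(1+\eps)|x_k|-a_k}{\eps}\Bigr)^+,\qquad
a_{kn}=\beta\varphi_n(a_k,b_k).
\]
Each coordinate belongs to the free lattice by functional calculus, and $0\leqslant b_k\leqslant|y_k|$. If $b_k=0$, then $a_{kn}=0$. If $b_k>0$, then $a_k\leqslant(1+\eps)|x_k|$. In both cases $a_{kn}\leqslant\beta(1+\eps)|x_k|$. Hence $r$ is admissible, with norm at most $\beta(1+\eps)$, and its values lie in $Z$. Induction along the tree shows that it fixes $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:C}]
By Lemmas~\ref{obs:retraction} and \ref{pre:retract}, the separable lattice $L(Z)$ is $\lambda$-projective. Suppose that it is a free factor of $F$. By Proposition~\ref{pre:factor} and Lemma~\ref{pre:retract}, there is an equivalence
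\[
h=(p,p')\colon V\to Z\times V.
\]
Fix $\beta'\in(1,\beta)$.

\emph{Claim.} Let $v\in V$ and $k\in\mathbb T$ satisfy $a_k(p(v))>0$, and let $\delta>0$. For every sufficiently large $n$ there is a finite family $(v'_l)$ in $V$ such that
\[
\sum_l|v'_l|\leqslant|v|+\delta\one,\qquad\sum_la_{kn}(p(v'_l))\geqslant\beta'a_k(p(v)).
\]

Put $z=p(v)$. Choose nonzero numbers $t_l\to0$ with $0\leqslant b_k(z)+t_l\leqslant a_k(z)$. Add $t_l$ to the coordinate $b_k$ of $z$, apply $r$, and call the result $z^l$. The formula for $r$ shows that
\[
a_k(z^l)=a_k(z),\qquad b_k(z^l)=b_k(z)+t_l.
\]
The sequence $(z^l)$ is bounded and converges coordinatewise to $z$. Hence $w^l=h^{-1}(z^l,p'(v))-v$ is bounded, say by $D$, and converges coordinatewise to zero.

Where $a_k\circ p>0$, put $\vartheta=(b_k\circ p)/(a_k\circ p)$. Then $\vartheta(v+w^l)\ne\vartheta(v)$. By continuity, this remains true after replacing $w^l$ by a sufficiently long initial segment, so we may assume that each $w^l$ is finitely supported. Passing to a subsequence, we may also assume that $|w^l|\leqslant2^{-l}$ on the supports of $w^1,\ldots,w^{l-1}$, and that
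\[
a_k\circ p\geqslant(\beta'/\beta)\,a_k(z)\quad\text{on every segment }[v,v+w^l].
\]
The first condition gives $\sum_l|w^l|\leqslant(D+1)\one$.

Fix an integer $M\geqslant(D+1)/\delta$. On each of the first $M$ segments, $\vartheta$ is continuous and nonconstant. So, for all large $n$, each of them contains a point $u_l$ with $|\sin(n\vartheta(u_l))|=1$. Then
\[
a_{kn}(p(u_l))=\beta a_k(p(u_l))\geqslant\beta'a_k(z),\qquad|u_l|\leqslant|v|+|w^l|.
\]
The vectors $v'_l=u_l/M$, $l\leqslant M$, prove the claim.

Now take any finite family $(v_i)$, a node $k$ and $\delta>0$. Discard the members with $a_k(p(v_i))=0$, and apply the claim to the others, with a common $n$ and with tolerances adding up to at most $\delta$. This increases $\|\sum_i|v_i|\|_\infty$ by at most $\delta$. On passing from $k$ to $kn$, it multiplies $\sum_ia_k(p(v_i))$ by at least $\beta'$.

Since $p$ is onto, we can start with one vector $v$ satisfying $a_\varnothing(p(v))=1$. Use $\delta=2^{-m}$ at the $m$th step. After $m$ steps we have a node $k$ and a finite family with
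\[
\Bigl\|\sum_i|v_i|\Bigr\|_\infty\leqslant\|v\|_\infty+1,\qquad\sum_ia_k(p(v_i))\geqslant(\beta')^m.
\]
For large $m$ this contradicts \eqref{eq:summing}. Thus $L(Z)$ is not a free factor of $F$. By Theorem~\ref{main:A}, it is not isomorphic to a $1^+$-projective lattice.
\end{proof}

\section{A non-free square root of the free lattice}\label{sec:root}
The join of two noncontractible polyhedra can be contractible. We combine this with the relation between joins and free products, which was used for $C(K)$-spaces in \cite{mt}. Write $Q=[0,1]^\N$ for the Hilbert cube. We need the following form of the characterisation of trivial $Q$-bundles.

\begin{theorem}[Toru\'nczyk--West \cite{tw}]\label{root:tw}
Let $B$ be a compact metric absolute retract, and let $X$ be the range of a retraction of $Q\times B$ which preserves the second coordinate. Suppose that the identity of $X$ can be uniformly approximated by pairs of maps $X\to X$ which preserve the second coordinate and have disjoint images. Then there is a homeomorphism $X\to Q\times B$ preserving the second coordinate.
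\end{theorem}

Put $\Pi=\prod_k[0,2^k]$. For a nonempty compact set $K\subseteq Q$, consider the cone
\[
W(K)=\{(\rho,\rho x,\sigma):\rho\geqslant0,\ x\in K,\ \sigma\in V_+\cap\rho\Pi\}.
\]
Every coordinate is dominated by a multiple of $\rho$, and the closure of the slice $\rho=1$ in the product topology is $K\times\Pi$. By the lattice version of the Stone--Weierstrass theorem, each continuous function on $K\times\Pi$ extends homogeneously to a member of $L(W(K))$. The same applies to $W(K)\times W(K)$, with the slice $\rho+\rho'=1$.

\begin{lemma}\label{root:cones}
Let $K\subseteq Q$ be a nonempty compact set.
\begin{enumerate}
\item If $K$ is an ANR, then $W(K)$ is the range of an admissible retraction of norm one.
\item If $W(K)\simeq V$, then $K$ is contractible.
\item $W(Q)\simeq V$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) we argue as in the proof of \cite[Theorem~1.4]{amr}. Let $\kappa\colon U\to K$ be a retraction of an open subset of $Q$. Let $\phi\colon Q\to[0,1]$ be continuous, equal to one on $K$ and supported in $U$. Given $(\rho,y,\sigma)\in\R\times V\times V$, first replace $\rho$ by $\rho^+$ and truncate the coordinates of $y$ to $[0,\rho^+]$. Next replace $(\rho,y)$ by $\rho\,\phi(y/\rho)\,(1,\kappa(y/\rho))$, interpreted as zero if $\rho=0$ or $y/\rho\notin U$. Finally, truncate $\sigma_k$ to $[0,2^k\rho]$, using the new value of $\rho$. This is the required retraction.

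For (2), let $h\colon W(K)\to V$ be an equivalence, and put $g(x)=h(1,x,0)$ for $x\in K$. By compactness, there is $N$ such that the first $N$ coordinates of $g$ never vanish simultaneously. Deform $g$ linearly to its first $N$ coordinates, and then linearly to the $(N+1)$st unit vector. This is a bounded homotopy in $V\setminus\{0\}$. Composing it with $h^{-1}$ and with $(\rho,\rho x,\sigma)\mapsto x$ contracts $K$.

For (3), given $(\rho,\rho x,\sigma)\in W(Q)$, put
\[
t_k=x_k(\rho+\sigma_k),\qquad u_k=\sigma_k-(t_k-\rho)^+.
\]
The inverse formulas are $\sigma_k=u_k+(t_k-\rho)^+$ and $\rho x_k=\rho t_k/(\rho+\sigma_k)$. Together they define an equivalence of $W(Q)$ with the cone of all $(\rho,u,t)\in\R_+\times V_+\times V_+$ such that
\[
\rho\geqslant\alpha(u,t)=\sup_k\max\Bigl(\frac{u_k}{2^k},\frac{u_k+t_k}{2^k+1}\Bigr).
\]
The finite suprema converge in norm, so $\alpha\in L(V_+\times V_+)$. By Lemmas~\ref{pre:shear} and \ref{abs:halfline}, $W(Q)\simeq V_+\simeq V$.
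\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:D}]
Let $K_0\subseteq[0,1]^d$ be a compact acyclic polyhedron which is not simply connected, for instance the Poincar\'e homology sphere with an open simplex removed. Put $K=K_0\times Q$, regarded as a subset of $Q$, and let $A=L(W(K))$. By Lemmas~\ref{root:cones} and \ref{pre:retract}, $A$ is $1^+$-projective, $A\not\cong F$, and
\[
A*A\cong L(W(K)\times W(K)).
\]
It suffices to prove that $W(K)\times W(K)\simeq W(Q)$.

The set
\[
J=\{(\rho,\rho x,\rho',\rho'x'):\rho,\rho'\geqslant0,\ \rho+\rho'=1,\ x,x'\in K\}
\]
is the join of two copies of $K$, so it is a compact ANR. It is homotopy equivalent to the join of two copies of $K_0$, which is simply connected and acyclic. Hence $J$ is contractible, and is a retract of a Hilbert cube.

Let $X$ be the closure of the slice $\rho+\rho'=1$ of $W(K)\times W(K)$ in the product topology. Using $b=\sigma+\sigma'$ in place of $\sigma'$, we identify $X$ with the set of all $(j,\sigma,b)\in J\times\Pi\times\Pi$ such that
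\[
\max(0,b_k-2^k\rho')\leqslant\sigma_k\leqslant\min(b_k,2^k\rho)\qquad(k\in\N).
\]
These intervals are nonempty and depend continuously on $(j,b)$. Retracting a Hilbert cube onto $J$, and then truncating each $\sigma_k$, gives a retraction onto $X$ which preserves $b$.

For $n>d$, define two maps $X\to X$ by setting the $n$th coordinates of both $x$ and $x'$ equal to zero, or equal to one. They preserve $b$ and converge uniformly to the identity as $n\to\infty$. Their images are disjoint, because $\rho x_n+\rho'x'_n$ equals zero on one and one on the other. Theorem~\ref{root:tw}, with $B=\Pi$, gives a homeomorphism $X\to Q\times\Pi$ preserving $b$.

Restrict this homeomorphism to the points with bounded $b$ and extend it homogeneously. We obtain a bijection $W(K)\times W(K)\to W(Q)$ which preserves $\rho+\rho'$ and $\sigma+\sigma'$. Its coordinates, and those of its inverse, are continuous on the compact slices. Each of them is dominated by $\rho+\rho'$ or by some $\sigma_k+\sigma'_k$. Hence the bijection is an equivalence, and Lemma~\ref{root:cones}(3) gives $A*A\cong F$.
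\end{proof}

\section{Further questions}\label{sec:questions}
Corollary~\ref{st:uncountable} covers nonseparable lattices only when they are already free products of separable ones.
\begin{question}
If $A$ is $1^+$-projective and has density $\kappa$, is $A*\FBL(\kappa)\cong\FBL(\kappa)$?
\end{question}
Separability enters our proof through the finite levels in Lemma~\ref{st:markov} and through the single function $\rho$ which dominates all coordinates in Proposition~\ref{abs:fibre}.

Among separable lattices, stable freeness follows from $1^+$-projectivity and is strictly stronger than $\infty$-projectivity.
\begin{question}
Is every stably free Banach lattice isomorphic to a $1^+$-projective one? If $E$ is separable and $\FBL[E]$ is $\infty$-projective, is $\FBL[E]$ stably free?
\end{question}
By Lemma~\ref{ban:l1}, a positive answer to the second part would make $\FBL[\ell_1]$ the only $\infty$-projective lattice $\FBL[E]$, up to isomorphism, with $E$ separable and infinite-dimensional.

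Finally, a product of countably infinitely many nondegenerate Hilbert cube factors is a Hilbert cube \cite{west}. Theorems~\ref{main:A} and \ref{main:D} suggest the corresponding problem for lattices.
\begin{question}
Is the free product of an infinite sequence of nonzero separable $1^+$-projective Banach lattices always isomorphic to $\FBL(\N)$?
\end{question}

\end{document}
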